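\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathbf D}

\title[Ershov levels as degree spectra on $(\omega,<)$]{Levels of the Ershov hierarchy as degree spectra of recursive functions on $(\omega,<)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bazhenov, Kaloci\'nski and Wroc{\l}awski constructed a computable function on $(\omega,<)$ whose degree spectrum lies strictly between the c.e. degrees and the $\Delta_2$ degrees. We find intermediate spectra which can be named exactly. The $\omega$-c.e. degrees form the spectrum of a computable permutation, and so does the level of the Ershov hierarchy at each computable ordinal $\omega^\beta\geq\omega$. In the class of block functions to which the original example belongs, no other level above the c.e. degrees is a spectrum. We also prove that an intermediate spectrum of an injective function is contained in no finite level, and that an intermediate spectrum of an arbitrary unary function is not contained in the d.c.e. degrees.
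\end{abstract}

\section{Introduction}

A computable relation on $(\omega,<)$ may become noncomputable when we pass to another computable copy of the order. The Turing degrees obtained in this way form its degree spectrum. The classical examples are $\{\mathbf 0\}$, the c.e. degrees and the $\Delta_2$ degrees. Extending work of Downey, Khoussainov, Miller and Yu \cite{DKMY}, Wright \cite{W} showed that every spectrum other than $\{\mathbf 0\}$ includes the c.e. degrees, and asked whether the three examples are the only ones. They are not.

\begin{theorem}[Bazhenov, Kaloci\'nski and Wroc{\l}awski \cite{BKW}]\label{thm:old}
The spectrum of some unary total computable function properly includes the c.e. degrees and is properly included in the $\Delta_2$ degrees.
\end{theorem}

We call such spectra \emph{intermediate}. The same authors later proved that there are infinitely many spectra \cite{BKW2}. Damaj and Harrison-Trainor \cite{DH} found functions whose spectra are intermediate on a cone. In particular, for each even $\alpha\geq6$ they obtained a spectrum on a cone which contains the $\beta$-c.e. degrees for all $\beta<\alpha$, but not all $\alpha$-c.e. degrees. As far as we know, none of these spectra has been determined exactly.

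The obvious candidates for an exact answer are the levels of the Ershov hierarchy, and the evidence so far has been against them. A statement in \cite{W} that the $n$-c.e. degrees occur as a spectrum was incorrect (see \cite[Section~1]{DH}): an intrinsically $n$-c.e. relation on $(\omega,<)$ takes only c.e. degrees \cite[Chapter~4]{HT}. Harrison-Trainor, working on a cone, asked there whether a relation can be intrinsically of $\alpha$-c.e. \emph{degree} without being intrinsically of c.e. degree. On a cone, no block function has this property \cite{DH}.

We show that the unrelativized answer is different. The $\omega$-c.e. degrees are a spectrum, and so is the level at every infinite power of $\omega$ (Theorem~\ref{thm:exact}). This strengthens Theorem~\ref{thm:old} by identifying the spectrum. For a class of functions which contains the example of \cite{BKW} and the first example of \cite{DH}, we prove that no other level above the c.e. degrees occurs (Theorem~\ref{thm:main}). Parts of this converse hold more widely. All finite levels above the c.e. degrees are excluded for injective functions (Corollary~\ref{cor:inj}), and the d.c.e. level is excluded for all unary functions (Theorem~\ref{thm:dce}).

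Several ingredients come from earlier work. Duplicating a final segment of a string of cycles in order to preserve a function is the method of \cite{BKW}. Our diagonalizations restore old computations, as in Cooper's construction of a properly d.c.e. degree \cite{C}. That construction was adapted to block functions in \cite{BKW} and by Bazhenov and Kaloci\'nski \cite{BK}, who also run infinitely many attempts until a suitable embedding appears.

\section{Definitions}

Throughout, $f$ is a unary total computable function. For a computable copy $\A$ of $(\omega,<)$, let $\Gamma_\A$ be the graph of the image of $f$ in $\A$. The \emph{spectrum} $DgSp(f)$ is the set of degrees of the sets $\Gamma_\A$.

Positions in a finite linear order $\mathcal C$ are counted from $0$. We put $(a,b)\in\Gamma_{\mathcal C}$ if $f$ sends the position of $a$ to the position of $b$. If $\A_s$ is the restriction of $\A$ to $\{0,\dots,s\}$, then $\Gamma_{\A_s}$ converges pointwise to $\Gamma_\A$. \emph{Gap} $g$ is the place between positions $g-1$ and $g$.

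Fix a computable well-ordering $\Lambda$. Our ordinals are those below $\omega^\Lambda$, written in Cantor normal form with exponents from $\Lambda$. Comparison, the natural sum $\oplus$ and finite parts are then computable. We write $\delta\otimes c$ for the natural sum of $c$ copies of $\delta$. The levels below may depend on $\Lambda$, but the results hold for every $\Lambda$, so they cover all computable ordinals.

\begin{definition}[cf. \cite{DG}]\label{def:approx}
An \emph{$\alpha$-approximation} of a set $X$ consists of computable functions $X_s(x)\in\{0,1\}$ and $o_s(x)<\alpha$ (the \emph{counter}) such that $\lim_sX_s(x)=X(x)$ and $o_{s+1}(x)\leq o_s(x)$, with strict inequality whenever $X_{s+1}(x)\neq X_s(x)$. Let $\D_\alpha$ be the set of degrees of sets with an $\alpha$-approximation.
\end{definition}

Thus $\D_{n+1}$ consists of the $n$-c.e. degrees and $\D_\omega$ of the $\omega$-c.e. degrees. In general, $\D_\alpha$ and $\D_{\alpha+1}$ consist of the degrees of the $\Delta^{-1}_\alpha$ sets and the $\Sigma^{-1}_\alpha$ sets, respectively.

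\begin{definition}
A number $g$ is a \emph{cut} if $x<g\Leftrightarrow f(x)<g$ for all $x$. If there are infinitely many cuts, $f$ is a \emph{block function}. Its \emph{blocks} are the intervals $[g,g')$ between consecutive cuts, and the \emph{type} of a block $J$ is the isomorphism type of $(J,<,f)$. A block function is \emph{effective} if its set of cuts is computable. It is \emph{separated} if it is effective and has infinitely many types, none of which embeds into another.
\end{definition}

A computable permutation whose cycles are intervals of unbounded length is separated. An embedded copy of a block cannot straddle a cut. Hence, for separated $f$, every embedded copy of a block is itself a block of the same type.

\begin{definition}
An \emph{embedding of length $n$} is a strictly increasing map $q\colon[0,n)\to\omega$ such that $f(x)=x'\Leftrightarrow f(q(x))=q(x')$ for all $x,x'<n$. We write $\partial q(i)=q(i)-q(i-1)$.
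\end{definition}

We use the following known facts; see \cite{BKW} for the first three and \cite{C} for the last.
\begin{enumerate}
\item[(F1)] The spectrum of the successor is $\D_2$.
\item[(F2)] If $f$ is almost constant or almost the identity, then $DgSp(f)=\{\mathbf0\}$.
\item[(F3)] If only finitely many initial segments are closed under $f$, then $DgSp(f)=\D_2$.
\item[(F4)] $\D_3\neq\D_2$.
\end{enumerate}

\section{Results}

\begin{theorem}\label{thm:main}
Let $\alpha\geq2$. Then $\D_\alpha$ is the spectrum of a separated block function if and only if $\alpha=2$ or $\alpha=\omega^\beta$ for some $\beta\geq1$.
\end{theorem}

The proof is completed in Section~\ref{sec:finite}.

\subsection{Exact spectra}

\begin{theorem}\label{thm:exact}
Let $\gamma=\omega^\beta$ with $\beta\geq1$. There is a computable permutation $f$, whose cycles are intervals of unbounded length, such that $DgSp(f)=\D_\gamma$.
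\end{theorem}

\begin{proof}
We first define a universal set $Z$ with a $\gamma$-approximation $(Z_s,o_s)$, where $Z_0=\emptyset$. For $i=\langle e,x,\delta\rangle$ with $\delta<\gamma$, put $o_0(i)=\delta$. Suppose that the $e$-th pair of partial computable functions starts at $x$ with counter $\delta$. Then $Z(i)$ repeats its changes at $x$, and its counter values, as they are computed and for as long as they obey Definition~\ref{def:approx}. For other $i$, nothing changes and the counter is $0$. Every degree in $\D_\gamma$ contains $Z\cap S$ for some computable $S$: take the triples $\langle e,x,\delta\rangle$ in which $e$ is the index of a given approximation and $\delta$ is its initial counter at $x$. By delaying changes, we arrange that at stage $s+1$ at most one value $Z(i)$ changes, and that $i\leq s$.

\emph{Construction.} Let $a_i$ and $b_i$ be the blocks on $\{0,\dots,i+2\}$ given by adding $1$ and subtracting $1$ modulo $i+3$. These are different types, and we say that both have \emph{index} $i$. We define $f$ as the union of finite strings of blocks $V_0\subset V_1\subset\cdots$. For each $i\leq s$, one occurrence of $a_ib_i$ in $V_s$ is \emph{active}.

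Let $V_0=a_0b_0$, with this pair active. If $Z(i)$ changes at stage $s+1$, write $V_s=PQ$, where $Q$ begins with the active $i$-pair, and extend this string to
\[
P\,Q\,a_ib_i\,Q.
\]
The displayed pair $a_ib_i$ becomes the active $i$-pair. The active $j$-pairs for $j>i$ are transferred to the same places in the second $Q$. Whether or not a change occurred, finish the stage by appending an active pair $a_{s+1}b_{s+1}$.

By induction, the active pairs appear in the order of their indices, and
\begin{equation}\label{eq:inv}
\text{every block from the active $i$-pair onwards has index at least $i$.}
\end{equation}

\emph{Verification that $\D_\gamma\subseteq DgSp(f)$.} Fix a computable set $S$. We build $\B=\bigcup_s\B_s$, where $\B_s$ has the length of $V_s$ and is partitioned into tuples, each occupying a block. For each $i\leq s$, a \emph{coding tuple} $\bar z_i$ occupies a block of the active $i$-pair. This block is $b_i$ if $i\in Z_s\cap S$, and $a_i$ otherwise. All other tuples are \emph{fillers}.

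When $Z(i)$ changes, leave the elements to the left of $\bar z_i$ in place. Move $\bar z_i$ to the required block of the new active pair, and move the elements to its right to their places in the second $Q$. This preserves the order, so it is achieved by inserting new elements, which form new fillers. Each newly appended pair receives a new coding tuple and a new filler.

No tuple changes its index. By \eqref{eq:inv}, a tuple of index $j$ moves only when some $Z(i)$ with $i\leq j$ changes. Hence $\B$ has order type $\omega$. Fillers never change their type, and the final type of $\bar z_i$ is $b_i$ exactly when $i\in Z\cap S$. Therefore $\Gamma_\B\equiv_T Z\cap S$.

\emph{Verification that $DgSp(f)\subseteq\D_\gamma$.} Let $\A$ be any computable copy. Let $T$ be the set of pairs $(\bar a,J)$ such that the tuple $\bar a$, listed in the order of $\A$, is a block of type $J$ in $\A$. The set $\Gamma_\A$ computes $T$, because every cycle is a block. Conversely, $T$ computes $\Gamma_\A$ by searching for the block of a given element.

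Put $T_s(\bar a,J)=1$ if the positions of $\bar a$ in $\A_s$ form a block of type $J$ in $V_s$. This converges to $T$. Fix $(\bar a,J)$, let $j$ be the index of $J$, and let $n_s$ be the number of changes of $T_t(\bar a,J)$ up to stage $s$. Let $N_s$ be the number of blocks of index $j$ in $V_s$, with $N_s=2$ for $s<j$. Positions never decrease, so $\bar a$ cannot return to a block that it has left. Hence $n_s\leq2N_s$.

By \eqref{eq:inv}, $N_s$ grows only when some $Z(i)$ with $i\leq j$ changes, and then $N_{s+1}+2\leq2(N_s+2)$. Write
\[
o_s(0)\oplus\dots\oplus o_s(j)=\lambda_s+k_s,
\]
where $\lambda_s$ is zero or a limit and $k_s$ is finite. Put $K_s=2^{k_s+1}(N_s+2)\geq n_s$. While $\lambda_s$ is constant, $k_s$ does not increase, and it drops whenever $N_s$ grows. So $K_s$ does not increase during such a period. It follows that $\lambda_s+(K_s-n_s)$ is a counter for $T_s(\bar a,J)$. It is less than $\gamma$, since $\gamma$ is infinite and closed under $\oplus$.
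\end{proof}

\subsection{Diagonalizing against a level}\label{sec:frame}

The remaining constructions build a computable order $\B$ by finite injury. A new element is appended at the right end at every stage, and strategies may also insert elements. We write $\Gamma[s]$ for the graph induced on the current order.

A strategy works against a \emph{triple} $(D,\Phi,\Psi)$. Here $\Phi$ and $\Psi$ are Turing functionals, and $D$ is a pair of partial computable functions proposed as an $\alpha$-approximation. We use the latest values of $D$ computed so far, and stop the strategy if they violate Definition~\ref{def:approx}. The triple \emph{captures} $\B$ if $D$ is an $\alpha$-approximation of a set, also denoted by $D$, with $D=\Phi^{\Gamma_\B}$ and $\Gamma_\B=\Psi^D$. If no triple captures $\B$, then $\deg(\Gamma_\B)\notin\D_\alpha$.

The $e$-th strategy starts no earlier than stage $e$. Every action, including the end of a wait, initializes all weaker strategies. On starting, a strategy lets $r$ be the current size of the order, and it inserts only at gaps greater than $r$. Thus weaker strategies never insert among the elements present at the last action of a stronger one. If every strategy acts finitely often, then $\B$ has order type $\omega$.

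A \emph{reading} of $z$ is a stage $s$ at which $\Phi^{\Gamma[s]}(z)=D_s(z)$, by a computation that asks only about elements already present. We record its value and a \emph{snapshot} $\sigma$: an initial segment of the current order which contains these elements. We may take $\sigma$ as long as we like, appending elements if necessary. The elements and gaps of $\sigma$ keep their original numbers after later insertions. To \emph{restore} $\sigma$ is to insert elements so that the map from its original positions to its present positions is an embedding. A reading taken while $\sigma$ is restored has the value recorded with $\sigma$.

To \emph{prepare} the first $M$ elements, wait for $s$ and $u$ such that $\Psi^{D_s\restriction u}$ agrees with $\Gamma[s]$ on these elements and $s$ is a reading of every $z<u$. Record one snapshot $\sigma$ of length at least $M$ for all these readings. Suppose that we later make insertions which change the graph on these $M$ elements. We then wait until $\Psi^{D_s}$ agrees with the new graph on them and $s$ is again a reading of every $z<u$. Record a snapshot $\tau$ containing all elements of $\sigma$. Since $D\restriction u$ must have changed, some $z<u$ has different values at $\sigma$ and $\tau$. We fix such a $z$ and call $\sigma,\tau$ \emph{opposite}.

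If the triple captures $\B$, all these waits end. So a strategy which is stuck forever in one of them has succeeded.

\subsection{Transfinite levels}

\begin{theorem}\label{thm:trans}
Let $f$ be a separated block function, let $\gamma=\omega^\beta$ with $\beta\geq1$, and let $1\leq k<\omega$. If $\D_{\gamma+1}\subseteq DgSp(f)$, then $DgSp(f)\not\subseteq\D_{\gamma\cdot k}$.
\end{theorem}

\begin{proof}
We build a copy $\B$ and a set $X$ with a $(\gamma+1)$-approximation. Initially $X$ is empty and all its counters are $\gamma$. For every partial computable order $\A$, functionals $\Theta,\Xi$, and triple $(D,\Phi,\Psi)$ with $\alpha=\gamma\cdot k$, we meet the requirement
\begin{quote}
$\mathcal R$: it is not the case that $\A$ is a copy of $(\omega,<)$, $X=\Theta^{\Gamma_\A}$, $\Gamma_\A=\Xi^X$, and the triple captures $\B$.
\end{quote}
This suffices, since $\deg(X)\in DgSp(f)$ by hypothesis. Each $\mathcal R$ has a \emph{main strategy} and \emph{helpers} $\mathcal H_m$ for $m\in\omega$. All strategies are listed in order type $\omega$, with each helper after its main strategy.

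\emph{The helper $\mathcal H_m$.} Choose a cut $g>\max(r,m)$, and prepare the elements up to the end of the block starting at $g$. Let the snapshot $\sigma$ end at a cut, and let $J_1,\dots,J_p$ be its blocks from $g$ onwards. Choose blocks $K_1<\dots<K_p$ of $f$ beyond $\sigma$ with $|K_i|>|J_i|$. By insertions, move the elements of each $J_i$ onto the first $|J_i|$ positions of $K_i$. This changes the graph on $J_1$, since $J_1$ does not embed into $K_1$. We obtain an opposite snapshot $\tau$, whose length we take to be a cut $L$ beyond $K_p$. The helper then stops.

\emph{The main strategy.} Choose fresh numbers $x_0,\dots,x_{k-1}$, larger than all uses seen so far. Wait for a stage $s_0$ and a helper which has stopped, and has not been initialized since, such that:
\begin{itemize}
\item $\Theta^{\Gamma_{\A_{s_0}}}(x_j)=0$ for all $j<k$, by computations that ask only about the set $U$ of the first $g$ elements of $\A_{s_0}$;
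\item $\Xi^{X}$ currently agrees with $\Gamma_{\A_{s_0}}$ on the set $E$ of the first $L$ elements of $\A_{s_0}$.
\end{itemize}
The main strategy takes over the data $g,L,\sigma,\tau,z$ of this helper. From now on it can make \emph{requests}. Given a block $J\subseteq[g,L)$ and a cut $N$, a request finds a block of the same type starting at or beyond $N$. It uses one number $x=x_j$, as follows.
\begin{enumerate}
\item Wait for a stage $s$ at which $\Xi^X$ agrees with $\Gamma_{\A_s}$ on $E$ and on the first $N$ elements of $\A_s$.
\item Put $x$ into $X$. Wait for a stage $t>s$ with $\Theta^{\Gamma_{\A_t}}(x)=1$.
\item Remove $x$ from $X$, and search $f$ for the desired block.
\end{enumerate}

We check that the search ends if the statement negated in $\mathcal R$ is true. Between requests, $X$ is back in its old state on all uses seen in step (1) and at $s_0$. Hence $\Gamma_{\A_s}$ and $\Gamma_{\A_{s_0}}$ agree on $E$. The elements which occupied $J$ at stage $s_0$ therefore occupy a block of the same type at stage $s$, to the right of $U$. If that block starts at or beyond $N$, we are done.

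Otherwise, let $J^*$ be the last block of this type below $N$. At stage $s$ it lies to the right of $U$. By step (2), the graph on $U$ changes between $s$ and $t$. So some element of $U$ moves, and with it all elements which occupied $J^*$ at stage $s$. By steps (1) and (3), these elements still form a copy of $J^*$ in $\Gamma_\A=\Xi^X$. They therefore occupy a later block of the same type, which starts at or beyond $N$.

The main strategy now restores $\sigma$ and $\tau$ alternately, beginning with $\sigma$, and takes a reading of $z$ after each restoration. To restore either snapshot, go through its blocks from $g$ onwards, from left to right. For each, request a block of the same type beyond its present position. Move its elements there by inserting immediately before the first of them.

Every such insertion is made immediately before the first element of a block of $\tau$. Since each $J_i$ is an initial part of $K_i$, no block of either snapshot is ever broken. Thus every restoration works, and it takes at most $L$ requests.

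Suppose that the counter of $D(z)$ at the latest reading is $\gamma\cdot j+\delta$, where $j<k$ and $\delta<\gamma$. For the next restoration we use $x_j$. Its at most $2L$ changes receive the counter values
\[
(\delta\otimes2L)+(2L-1),\ \ (\delta\otimes2L)+(2L-2),\ \dots,\ \ \delta\otimes2L,
\]
all of which are below $\gamma$. At the next reading $D(z)$ has changed, so its counter has dropped. If $x_j$ is used again, it is with some $\delta'<\delta$, and $(\delta'\otimes2L)+2L\leq\delta\otimes2L$. Hence we do build a $(\gamma+1)$-approximation of $X$.

\emph{Verification.} Between initializations, a helper acts finitely often. So does a main strategy, since each completed restoration and reading lowers an ordinal. Thus every strategy acts finitely often, and $\B$ is a copy of $(\omega,<)$.

Suppose that $\mathcal R$ fails, and consider its main strategy after the last initialization. If it never takes over a helper, then the $x_j$ stay out of $X$. The true computations $\Theta^{\Gamma_\A}(x_j)=0$ ask only about the first $m$ elements of $\A$, for some $m$. The helper $\mathcal H_m$ eventually stops for good, and the two conditions above hold for it at all large stages. So a takeover does occur. After that, every wait and every search ends, and the counter of $D(z)$ drops infinitely often. This is impossible.
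\end{proof}

Applying Theorem~\ref{thm:trans} to the function of Theorem~\ref{thm:exact} recovers the known fact that $\D_\gamma\neq\D_{\gamma+1}$. Together with (F4), this shows that the spectra in Theorem~\ref{thm:exact} are intermediate and pairwise distinct.

\subsection{Finite levels}\label{sec:finite}

In the next two lemmas, $f$ is any unary total computable function whose spectrum contains a non-c.e. degree.

Let $q$ be an embedding and let $m\geq1$ be in its domain. Put $y=q(m-1)+1$, so that $y\geq m$. The pair $(q,m)$ is \emph{$(r,F)$-large} if $m>r$, $q$ fixes $[0,r]$ pointwise, and both $q(m)$ and the length of $q$ are at least $F(y)$.

\begin{lemma}\label{lem:large}
For every $r$ and every computable $F$ there is an $(r,F)$-large pair.
\end{lemma}

\begin{proof}
All embeddings in this proof fix $[0,r]$ pointwise. The letter $H$ ranges over increasing computable functions with $H(m)>\max(m,r)$.

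First, for every $H$ some embedding of length $H(m)$ moves $m$, for some $m$. (This is a variant of \cite[Lemma~3.2]{BK}.) Suppose not, and let $\A$ be a computable copy. With oracle $\Gamma_\A$, find $s$ such that $\A_s$ contains the first $r+1$ elements of $\A$ and $\Gamma_{\A_s}$ is correct on the first $H(m)$ elements of $\A_s$. The map from their positions in $\A_s$ to their true positions is an embedding, so it fixes $m$. Thus $\Gamma_\A$ computes the isomorphism with $(\omega,<)$, and has the same degree as the successor in $\A$. By (F1) all degrees in $DgSp(f)$ are c.e., a contradiction.

Second, for every $H$ some embedding $q$ of length $H(m)$ has $q(m)\geq H(m)$, for some $m$. Suppose not. Put $m_j=H^j(m)$ and $N=m_1$. By the first step, for some $m$ there is an embedding $q$ of length $m_{N+1}$ which moves $m$. By our supposition, $q$ maps $[0,m_j)$ into $[0,m_{j+1})$ for $1\leq j\leq N$. So the iterate $q^N$ restricts to an embedding of length $m_1$. Since $q(x)>x$ for $x\geq m$, we get $q^N(m)\geq m+N\geq H(m)$, a contradiction.

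Finally, we may assume that $F$ is increasing and $F(x)>x$. Put $H(0)=r+1$ and $H(i+1)=F(H(i))$. Take $q$ from the second step, and let $m$ be least with $q(m)\geq H(m)$. Then $m>r$ and $y\leq H(m-1)$. Hence $F(y)\leq H(m)$, and $(q,m)$ is $(r,F)$-large.
\end{proof}

The function $f$ is not eventually constant, by (F2). Nor is it eventually strictly increasing. If it were, then for all $x$ beyond some $r$ we would have $f(x)>x$, or else $f(x)=x-c$ for a fixed $c\geq0$. The first case contradicts (F3), and $c=0$ contradicts (F2). If $c>0$, induction shows that every embedding fixing $[0,r]$ is the identity, contrary to Lemma~\ref{lem:large}.

Given $y$, we can therefore compute $y^+>y$ such that $f$ is neither constant nor strictly increasing on $[y,y^+]$. Let $w$ be a computable function such that $w(y)$ exceeds $y^+$ and all values $f(x)$ with $x\leq y^+$. For $1\leq k<\partial q(m)$, define $q^{m,k}(x)=q(x)$ if $x<m$, and $q^{m,k}(x)=q(x)-k$ if $x\geq m$.

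\begin{lemma}\label{lem:gaps}
Let $q$ be an embedding of length at least $w(y)$, and let $1\leq m\leq y$.
\begin{enumerate}
\item[(a)] Suppose that $d<\partial q(m)$ and that $q^{m,1},\dots,q^{m,d}$ are embeddings on $[0,w(y))$. Then $\partial q(x)>d$ for some $x$ with $y<x<w(y)$.
\item[(b)] If $q(m-1)<v$ and $w(v)\leq q(m)$, then for some $k$ with $q(m)-k\geq v$ the map $q^{m,k}$ is not an embedding on $[0,w(y))$.
\end{enumerate}
Moreover, inserting one element at a gap $g\geq1$ changes the graph on the first $w(g)$ elements.
\end{lemma}

\begin{proof}
(a) Suppose that $\partial q(x)\leq d$ for all $x\in(y,y^+]$. For such an $x$ and $k=\partial q(x)$, we have $q^{m,k}(x)=q(x-1)$, and therefore $q^{m,k}(f(x))=q(f(x-1))$. If $f(x)<m$, this gives $f(x-1)=f(x)$. If $f(x)\geq m$, it gives $m\leq f(x-1)<f(x)$. In both cases $f(x-1)$ and $f(x)$ lie on the same side of $m$, so the same case holds throughout. This contradicts the choice of $y^+$.

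(b) Suppose not. For $t\in[v,v^+]$ and $k=q(m)-t$, we have $f(t)=q^{m,k}(f(m))$. This is independent of $t$ if $f(m)<m$, and is $t$ plus a constant otherwise. Both contradict the choice of $v^+$.

For the last assertion, suppose that the shift by one from $g$ onwards is an embedding of length $w(g)$. Then (a) fails for it with $m=y=g$ and $d=1$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $f$ be an effective block function. If $DgSp(f)$ contains a non-c.e. degree, then for every $n$ it contains a degree which is not $n$-c.e.
\end{theorem}

\begin{proof}
We work as in Section~\ref{sec:frame}, with $\alpha=n+1$. A \emph{$j$-state} consists of snapshots $\sigma,\tau$ with different values at a number $z$, and cuts $g<L$, such that:
\begin{itemize}
\item $\sigma$ has length $L$, and exactly one element has been inserted into it, at gap $g$;
\item $\tau$ is later than $\sigma$, contains its elements, and has received no insertion;
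\item $D(z)$ had changed at least $j$ times when $\tau$ was recorded.
\end{itemize}
We define procedures $\mathcal P_j$ by induction. Each inserts only at gaps beyond the size of the order at its start. After finitely many actions, it either produces a $j$-state or is stuck in one of the waits of Section~\ref{sec:frame}.

The procedure $\mathcal P_1$ chooses a sufficiently large cut $g$, prepares the first $w(g)$ elements, and inserts one element at gap $g$. By Lemma~\ref{lem:gaps}, this yields a $1$-state.

The procedure $\mathcal P_{j+1}$ runs $\mathcal P_j$ repeatedly. This gives $j$-states with cuts $g_0<L_0<g_1<L_1<\cdots$, and later runs do not disturb earlier states. Between runs, it continues a search for an index $i$ and an embedding $q$ of length $L_i$ with $q(g_i)\geq L_i$. If no run is stuck, the search succeeds. Indeed, otherwise we may define $F(m)=L_i$ for the least $i$ with $g_i\geq m$. This function is computable, and Lemma~\ref{lem:large} supplies the required $q$.

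Consider the state found, and drop the index $i$. Since $g$ is a cut, we may redefine $q$ to be the identity below $g$, and it remains an embedding. We restore $\sigma$ along $q$ using \emph{only insertions at the cuts $g$ and $L$}.

Element $L-1$ of $\sigma$ is now at position $L$. For $x=L-1,\dots,g+1$ in turn, insert $\partial q(x)-1$ elements at gap $L$, and then one element at gap $g$. The first operation creates the required distance between elements $x-1$ and $x$ of $\sigma$. The second brings element $x-1$ to position $L$. Finally, insert $q(g)-L$ elements at gap $L$.

Make these insertions one at a time. Take a reading of $z$ before the first insertion and after each one, with snapshots that end at cuts beyond $L$ and contain all elements then present. The first reading has the value of $\tau$, and the last would have the value of $\sigma$. So the value changes across some single insertion. Stop there: the snapshots just before and after it form a $(j+1)$-state.

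The strategy for a triple is $\mathcal P_{n+1}$. It acts finitely often. It cannot produce an $(n+1)$-state without a violation of Definition~\ref{def:approx}. Hence the triple does not capture $\B$.
\end{proof}

\begin{corollary}\label{cor:inj}
If $f$ is injective and $DgSp(f)\subseteq\D_{n+1}$ for some finite $n$, then $DgSp(f)\subseteq\D_2$.
\end{corollary}

\begin{proof}
For injective $f$, a number $g$ is a cut exactly when $[0,g)$ is closed under $f$. So either (F3) or Theorem~\ref{thm:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha=2$, take the string of blocks $a_0a_1a_2\cdots$. In every copy, the cycle of an element determines its position, so the spectrum is $\D_2$ by (F1). Infinite powers of $\omega$ are covered by Theorem~\ref{thm:exact}. A finite $\alpha\geq3$ is excluded by (F4) and Theorem~\ref{thm:finite}. Any other $\alpha$ satisfies $\gamma<\alpha\leq\gamma\cdot k$ for some infinite power $\gamma$ of $\omega$ and some finite $k$. Then $\D_{\gamma+1}\subseteq\D_\alpha\subseteq\D_{\gamma\cdot k}$, and Theorem~\ref{thm:trans} excludes it.
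\end{proof}

\subsection{The d.c.e. level}

We now drop all structural assumptions on $f$.

\begin{theorem}\label{thm:dce}
If the spectrum of a unary total computable function contains a non-c.e. degree, then it contains a degree which is not d.c.e.
\end{theorem}

\begin{proof}
We build three copies $\B_0,\B_1,\B_2$, with $\alpha=3$. For any three triples, one strategy ensures that for some $i$ the $i$-th triple does not capture $\B_i$. It follows that one of the copies is captured by no triple. The number $r$ of a strategy bounds the sizes of all three orders at its start.

It suffices to obtain opposite snapshots $\sigma,\tau$ in one copy, then restore $\sigma$, and then restore $\tau$, waiting for a reading each time. Three changes of $D(z)$ are impossible, so one of these waits never ends. We use two devices to arrange this.

\emph{Traps.} Let $M$ be a computable function. To set a trap, let $r'$ be at least the current size of $\B_2$. For $y=1,2,\dots$ in turn, prepare the first $M(y)$ elements of $\B_2$, obtaining snapshots $\sigma_y$. Meanwhile, search for $p,n,k$ such that, with $y=p(n-1)+1$:
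\begin{itemize}
\item $p$ is an embedding of length $|\sigma_y|$ which fixes $[0,r']$;
\item $p^{n,k}$ is not an embedding on $[0,M(y))$;
\item $p(n)-k$ satisfies a lower bound, specified below.
\end{itemize}
Move the elements of $\sigma=\sigma_y$ to the positions given by $p^{n,k}$, and obtain an opposite snapshot $\tau$. The \emph{zone} of the trap consists of the gaps $y,\dots,p(n)-k$ of $\tau$. They all lie inside gap $n$ of $\sigma$. Later traps insert nothing into $\tau$.

An embedding $q$ of length at least $|\tau|$ which fixes $[0,r]$ \emph{springs} the trap if the sum of $\partial q(i)-1$ over the zone is at least $k$. In that case, insert $k$ elements into the zone, with at most $\partial q(i)-1$ in gap $i$. This restores $\sigma$ along $p$. Afterwards $\tau$ can be restored along $q$.

\emph{Tests.} For $r<m\leq g$, the test $(m,g)$ is performed in $\B_0$ or $\B_1$. Insert $g$ elements at gap $m$. Prepare the first $w(g)$ elements, obtaining $\sigma$. Insert one element at gap $g$, obtaining an opposite snapshot $\tau$ by Lemma~\ref{lem:gaps}.

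\emph{Round} $m$ performs the tests $(m,m),(m,m+1),\dots$ up to some point, and ends by inserting one more element at gap $m$. \emph{Batch} $t$ consists of the rounds $m\in[h_t,h_{t+1})$, in increasing order, and its tests are performed in $\B_{t\bmod2}$. Here $h_0=r+1$ and $h_1=r+2$. When batch $t$ ends, we choose $h_{t+2}$ larger than $h_{t+1}$ and than the current size of its copy. Thus later batches do not disturb its snapshots.

Within a batch, every insertion made after the test $(m,g)$ falls into gap $m$ of its snapshot $\tau$. Indeed, element $m-1$ of $\tau$ never moves. The extra insertions keep element $m$ at position at least $m'$ during each later round $m'$, and put it at position at least $g'$ before each later test inserts at gap $g'$.

An embedding $q$ of length at least $|\tau|$ which fixes $[0,r]$ \emph{springs} a test $(m,g)$ from a completed batch if:
\begin{itemize}
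\item $\partial q(m)-1$ exceeds the number of insertions made in the batch;
\item $\partial q(g)\geq2$, and $\partial q(i)=1$ for $g<i<|\sigma|$.
\end{itemize}
In that case, enlarge the distance across gap $i$ of $\tau$ to $\partial q(i)$ for each $i<g$, and across gap $g$ to $\partial q(g)-1$. The first condition guarantees that this is possible at gap $m$. Now $\sigma$ is restored along $q$. No distance in $\tau$ exceeds the corresponding value of $\partial q$, so afterwards $\tau$ can also be restored along $q$.

The strategy depends on which of two cases holds for $f$. In both, it continues a search for a springing embedding after each completed batch or trap, and stops all other activity when it finds one. We must show that it acts finitely often. So suppose that, after its last initialization, it is never stuck in a wait and never finds such an embedding.

\smallskip
\textsc{Case (a).} \emph{There is a computable $d$ such that, for every $r'$ and every computable $F\geq d$, some $(r',F)$-large pair $(p,n)$ and some $k\leq d(y)$ make $p^{n,k}$ fail to be an embedding on $[0,d(y))$.} Here $y=p(n-1)+1$.

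During round $m$, alternate the tests with the steps of setting one trap, using $M=d$ and $r'\geq m$. Let $\ell(x)>x$ be the greatest length of the snapshots $\sigma$ of the tests $(m,g)$ with $g\leq x$. We require of the trap that the tests have been performed for all $g\leq\ell^k(y)$, and that $p(n)-k\geq\ell^k(y)$. The round ends when the trap is set.

Every round ends. Otherwise $\ell(y)$ and $|\sigma_y|$ are computable and defined for all $y\geq m$. The hypothesis of this case, with $F(y)\geq|\sigma_y|+\ell^{d(y)}(y)+d(y)$, then supplies an acceptable trap.

For $x>r$, let $F(x)$ be $x+2$ plus the total size of the three orders at the end of the batch containing round $x$. Take an $(r,F)$-large pair $(q,m)$ by Lemma~\ref{lem:large}. Then $q$ is longer than all snapshots of round $m$, and it satisfies the first springing condition for every test of that round. Since it springs none of them, each tested $g$ with $\partial q(g)\geq2$ is followed by some $g'\in(g,\ell(g))$ with $\partial q(g')\geq2$.

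Let $y>m$ and $k$ be the parameters of the trap of round $m$. Since $\partial q(m)\geq2$, there is a last $g\in[m,y]$ with $\partial q(g)\geq2$. Starting from it and applying the preceding observation $k$ times, we find $k$ gaps $i\in(y,\ell^k(y))$ with $\partial q(i)\geq2$. They lie in the zone, so $q$ springs the trap. This is a contradiction.

\smallskip
\textsc{Case (b).} \emph{Case (a) fails.}

The strategy performs no tests. It sets traps one after another, using $M=w$ and requiring $p(n)-k\geq w(y)$. Each trap is eventually set. To see this, apply Lemma~\ref{lem:large} with $F(y)\geq|\sigma_y|+w(w(y))$, and then Lemma~\ref{lem:gaps}(b) with $v=w(y)$.

Let $y_i,k_i,\tau_i$ be the data of the $i$-th trap; the $y_i$ increase. For the least $i$ with $y_i\geq y$, put $d(y)=k_i+w(y_i)+|\tau_i|$. This function is computable. Let $r'$ and $F$ witness that it does not satisfy Case (a). We may assume that $r'\geq r$ and $F(y)>y+d(y)$.

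Take an $(r',F)$-large pair $(q,m)$, put $y=q(m-1)+1$, and let $i$ be least with $y_i\geq y$. Then $\partial q(m)>k_i$, and $q^{m,1},\dots,q^{m,k_i}$ are embeddings on $[0,w(y_i))$. By Lemma~\ref{lem:gaps}(a), $\partial q(x)>k_i$ for some $x\in(y_i,w(y_i))$. This gap lies in the zone of the $i$-th trap, so $q$ springs it. This is again a contradiction.

\smallskip
Thus every strategy acts finitely often and succeeds.
\end{proof}

\section{Conclusions and open questions}

We have shown that intermediate spectra on $(\omega,<)$ include familiar classes of degrees, starting with the $\omega$-c.e. degrees. For separated block functions, Theorem~\ref{thm:main} decides every level of the Ershov hierarchy: apart from the c.e. degrees, the levels that occur are exactly those indexed by infinite ordinals closed under addition.

We have not proved this classification for all computable relations. For unary functions, two questions remain. Can the $n$-c.e. degrees, for some $n\geq3$, be the spectrum of a function which is not an effective block function? Can $\D_\alpha$, for an infinite $\alpha$ which is not a power of $\omega$, be the spectrum of a function which is not separated? Finally, Lemma~\ref{lem:gaps} uses the fact that $f$ is a function, and we do not know whether Theorem~\ref{thm:dce} holds for arbitrary computable relations.

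\end{document}
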